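\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\medskip\noindent{\bf Proof.}\;}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\He{\mathsf{H}}
\def\ff{\mathsf{f}}
\def\Var{\operatorname{Var}}
\def\cum{\operatorname{cum}}
\def\tr{\operatorname{tr}}
\def\rmd{\mathrm{d}}

\begin{document}

\title{Strong mixing of non-linear subordinated processes\\ with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a non-linear filter can turn a Gaussian sequence with memory parameter $0<d<1/2$ into a strongly mixing process. For a class of inputs containing fractional Gaussian noise and FARIMA processes, we prove that a non-constant filter with this property exists if and only if $d<1/4$. It must be even, and the supremum of the attainable polynomial mixing exponents is $1-4d$. Below $1/4$, mixing is not determined by the Hermite rank: the square of fractional Gaussian noise is absolutely regular when $d$ is small, but it is not strongly mixing when $d$ is slightly less than $1/4$.
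\end{abstract}

\section{Introduction}

Consider a centered stationary Gaussian sequence $X=\{X_t\}_{t\in\Z}$ with $\E X_t^2=1$, covariance $r$ and spectral density $f$. Suppose that $f(\lambda)$ behaves at the origin like a multiple of $|\lambda|^{-2d}$, where $0<d<1/2$. A Borel function $G$ produces from $X$ the subordinated process
\[
Y_t=G(X_t),\qquad t\in\Z .
\]
If $Y_0$ is square integrable and $G$ has Hermite rank $q_0$, the covariance of $Y$ decays like $k^{-q_0(1-2d)}$. When $q_0(1-2d)<1$, long memory survives the filter. The partial sums \cite{Ta75,DM}, and the wavelet coefficients studied by Clausel, Roueff, Taqqu and Tudor \cite{CRTT}, then have limits in the Wiener chaos of order $q_0$. When $q_0(1-2d)>1$, the covariance is summable and the partial sums obey the central limit theorem \cite{BM}.

In the second case, has the filter removed the memory or only hidden it? The classical way to make the question precise is through the coefficients
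\[
\alpha(m)=\sup|\mathbb P(E\cap E')-\mathbb P(E)\mathbb P(E')|,\qquad
\beta(m)=d_{TV}\big(\mathcal L(Y^-,Y^+),\mathcal L(Y^-)\otimes\mathcal L(Y^+)\big),
\]
where $Y^-=(Y_t)_{t\le0}$, $Y^+=(Y_t)_{t\ge m}$, $E\in\sigma(Y^-)$ and $E'\in\sigma(Y^+)$. The process is {\it strongly mixing} if $\alpha(m)\to0$ and {\it absolutely regular} if $\beta(m)\to0$. The second property implies the first, and $X$ has neither; see \cite{Br}. We prove the following.
\begin{enumerate}
\item Some non-constant $G$ makes $Y$ strongly mixing if and only if $d<1/4$. Such a $G$ is even, and $G(x)=\cos(\omega x)$ works for large $\omega$.
\item For fractional Gaussian noise with small $d$, the output is strongly mixing if and only if $G$ is even.
\item For the same model and each fixed non-constant $G$, mixing fails on an interval of values of $d$ which starts strictly below $1/4$.
\end{enumerate}

The question is as old as the subject. Rosenblatt \cite{Ro} introduced the process $X_t^2-1$, with $d>1/4$, as an example which is not strongly mixing. Bai and Taqqu \cite{BT} asked whether an output with short memory is strongly mixing, and showed that it need not be, because a further function of $Y_t$ may have long memory. These arguments say nothing when $G$ is even and $d<1/4$, since every bounded function of finitely many $Y_t$ then has summable covariances. We know of no earlier result, positive or negative, in that case, and of no earlier example in which the output is mixing and not constant.

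Several ideas come from other settings. A square summability threshold, and a transition which depends on the strength of the observations, occur in the coin tossing problem of Harris and Keane \cite{HK} and of Levin, Pemantle and Peres \cite{LPP}. Nahum and Jacobsen \cite{NJ} study measured critical systems by non-rigorous renormalization arguments. Our positive result uses a two-level version of the comparison with erasure channels of Polyanskiy and Wu \cite{PW}, and a finite range decomposition in the spirit of \cite{BGM}. Quadratic statistics were used at a marginal point, for pinning models, by Giacomin, Lacoin and Toninelli \cite{GLT}.

Section~\ref{s:ass} lists the assumptions. Section~\ref{s:rep} decomposes the input into pieces of finite range, and Section~\ref{s:chaos} gives the estimates we need from the Wiener chaos expansion. The results are stated and discussed in Section~\ref{s:res} and proved in Section~\ref{s:proof}. Sections~\ref{s:lem} and~\ref{s:aux} contain the proofs of the lemmas.

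\section{Assumptions on the input process}\label{s:ass}

Set $\tau=1-2d\in(0,1)$. We assume throughout:
\begin{description}
\item{a. }\underline{Regular decay}: There are reals $b_0>0,b_1,b_2,\dots$ such that, for every $p\ge1$,
\begin{equation}\label{e:exp}
r(k)=k^{-\tau}\big(b_0+b_1k^{-1}+\dots+b_{p-1}k^{1-p}+O(k^{-p})\big),\qquad k\ge1 .
\end{equation}
\item{b. }\underline{Positivity}: $f(\lambda)>0$ for $0<|\lambda|\le\pi$.
\end{description}

{\bf Remarks}
\begin{enumerate}
\item By (\ref{e:exp}), $f$ is continuous away from $0$ and $|\lambda|^{2d}f(\lambda)$ has a positive limit at $0$. Hence
\begin{equation}\label{e:low}
f(\lambda)\ge c|\lambda|^{-2d},\qquad |\Delta^pr(k)|\le Ck^{-\tau-p}\quad(p\le 2,\ k\geq1),
\end{equation}
where $\Delta h(t)=h(t)-h(t-1)$.
\item The assumptions hold if $f(\lambda)=|1-e^{-\mathrm i\lambda}|^{-2d}f^*(\lambda)$ with $f^*$ positive, periodic and $C^\infty$. In particular they hold for invertible FARIMA processes.
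\item They also hold for the two {\it standard families}, fractional Gaussian noise and FARIMA$(0,d,0)$, for which, respectively,
\[
r(k)=\tfrac12\big(|k+1|^{2d+1}-2|k|^{2d+1}+|k-1|^{2d+1}\big),\qquad
r(k)=\frac{\Gamma(1-d)\Gamma(k+d)}{\Gamma(d)\Gamma(k+1-d)} .
\]
In these families the constants in (\ref{e:exp}) and (\ref{e:low}), and $1/b_0$, are uniform over $d\in[1/8,1/4]$. For $d\in(0,1/8]$, the sequence $r(k)/d$ satisfies (\ref{e:exp}) with uniform constants and a leading coefficient bounded away from zero.
\item No moment condition is placed on $G$. The words ``constant'' and ``even'' are understood Lebesgue almost everywhere.
\end{enumerate}

\section{Integral representations}\label{s:rep}

We shall represent Gaussian sequences as
\begin{equation}\label{e:rep}
\xi_t=\int_{\mathcal A}\phi_a(t)\,W(\rmd a),
\end{equation}
where $W$ is a Gaussian white noise on a measure space $\mathcal A$, whose points we call {\it atoms}. Each atom $a$ comes with a finite interval $I_a\subset\Z$, outside which $\phi_a$ vanishes. Its {\it size} is $|I_a|$. We say that $a$ meets a set, or is contained in it, when $I_a$ does. The family of atoms is invariant under integer translations. Restricting the integral to $\mathcal U\subset\mathcal A$ gives a sequence $\xi[\mathcal U]$, called the sum of these atoms. Disjoint sets of atoms have independent sums.

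\begin{definition}
The representation (\ref{e:rep}) is local of order $N$, with constant $C_*$, if the following hold.
\begin{description}
\item{\rm(R1)} For $s\ge1$, $0\le p\le N$ and $t\in\Z$, $\int_{|I_a|\ge s}|\Delta^p\phi_a(t)|^2\,\rmd a\le C_*s^{-\tau-2p}$.
\item{\rm(R2)} For each integer $w\ge C_*$ there is an operator $\Pi_w$, of convolution with a probability on $\{0,\dots,2w\}$, such that for each finitely supported sequence $z$,
\[
\Pi_wz=\int\phi_a\,m(a)\,\rmd a\quad\text{with}\quad\int m(a)^2\,\rmd a\le C_*w^{\tau-1}\|z\|_{\ell^2}^2 ,
\]
where $m(a)=0$ unless $w<|I_a|\le2w$ and $I_a\subset\operatorname{supp}z+[0,2w]$.
\end{description}
\end{definition}
Condition (R2) bounds the Cameron--Martin norm of $\Pi_wz$ relative to any sum $\xi[\mathcal U]$ for which $\mathcal U$ contains the support of $m$.

\begin{lemma}\label{l:rep}
Let $N\ge1$ and let $Z$ be an i.i.d.\ standard normal sequence.
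\begin{enumerate}[(i)]
\item $X$ has the law of $\sigma Z+\xi$, where $\sigma>0$ and $\xi$ is independent of $Z$ and has a local representation of order $N$.
\item In a standard family, for all small $d$, $X$ has the law of $\sigma Z+\sqrt d\,\xi$, where $\sigma^2\ge1/2$ and $\xi$ is as in (i) with $C_*$ independent of $d$.
\end{enumerate}
\end{lemma}
The proof is in Section~\ref{s:lem}.

We measure the size of a sequence $h$ at scale $s$ on a set $E$ by
\[
\|h\|_{s,E}=s^{\tau/2}\max_{0\le p\le N}\ \sup_{t:\,[t-p,t]\subset E}s^p|\Delta^ph(t)|,\qquad \|h\|_s=\|h\|_{s,\Z}.
\]
Clearly $\|h\|_{s,E}\le(s/s')^{\tau/2}\|h\|_{s',E}$ for $s\le s'$. If all atoms of $\mathcal U$ which meet $E$ have size at least $s$, then (R1) and a union bound give
\begin{equation}\label{e:tail}
\mathbb P\big(\|\xi[\mathcal U]\|_{s,E}>x\big)\le C|E|\,e^{-cx^2}.
\end{equation}
A {\it cutoff at scale $s$} is a sequence $0\le\chi\le1$ with $|\Delta^p\chi|\le Cs^{-p}$ for $p\le N$. By Leibniz' rule, multiplying by it changes $\|\cdot\|_{s,E}$ by at most a constant factor.

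\section{Wiener chaos}\label{s:chaos}

For a finite interval $B$, let $\mathfrak H_B$ be the linear span of $\{X_t,t\in B\}$ in $L^2$. A square integrable function of these variables expands in multiple integrals as $F=\sum_qI_q(\ff_q)/q!$, with symmetric kernels $\ff_q\in\mathfrak H_B^{\otimes q}$ and $\sum_q\|\ff_q\|^2/q!=\E F^2$. We call $F$ {\it even} if $F(-X)=F(X)$. Then only even $q$ occur. If $G$ is even, every function of $Y$ is even.

Let $F^1,\dots,F^l$ be bounded functions attached to intervals $B_1,\dots,B_l$, and let $R_{jj'}$ be the orthogonal projection from $\mathfrak H_{B_{j'}}$ to $\mathfrak H_{B_j}$. If all $l\|R_{jj'}\|<1$ for $j\neq j'$, the diagram formula reads
\begin{equation}\label{e:diag}
\E\prod_jF^j=\sum_{\mathbf n}T_{\mathbf n},\qquad
|T_{\mathbf n}|\le\prod_j\|F^j\|_2\prod_{j<j'}\big(l\|R_{jj'}\|\big)^{n_{jj'}} .
\end{equation}
Here $\mathbf n=(n_{jj'})_{j<j'}$ ranges over the multigraphs without loops on $\{1,\dots,l\}$. The term $T_{\mathbf n}$ is the contraction of the kernels $\ff^j_{\deg j}$ along $n_{jj'}$ copies of $R_{jj'}$, divided by $\prod n_{jj'}!$. For polynomials the identity is standard \cite{Ja}. The bound follows from the Cauchy--Schwarz inequality and $(\deg j)!\le l^{\deg j}\prod_{j'}n_{jj'}!$, as in \cite{Ta77}. Approximation in $L^l$ then gives the identity for bounded functions.

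The response of a function $F$ of finitely many $X_t$ to a constant shift, in the units of the scale $w$, is
\[
\Lambda_p(F,w)=(b_0w^{-\tau})^{p/2}\,\frac{\partial^p}{\partial\mu^p}\E F(X+\mu)\Big|_{\mu=0},\qquad p=1,2.
\]
It is linear in $F$ and invariant under time shifts. When $F$ is a function of $X_1,\dots,X_w$, we write $F_i$ for its time shift by $(i-1)w$. In the next two lemmas the constants depend on neither $w$ nor $F$.

\begin{lemma}\label{l:two}
Let $F\in L^2$ be a centered function of $X_1,\dots,X_w$ and put $\Lambda_p=\Lambda_p(F,w)$. Then $|\Lambda_p|\le C\|F\|_2$. If $p=1$, or if $p=2$ and $F$ is even, then for $k\ge1$,
\begin{equation}\label{e:two}
\E F_0F_k=\frac{\Lambda_p^2}{p!}\,k^{-p\tau}+O\big(\|F\|_2^2\,k^{-p\tau}(k^{-1}+k^{-p\tau})\big).
\end{equation}
If $F$ is even and bounded, then
\begin{equation}\label{e:prod}
\Lambda_2(F_0F_k,w)=2\Lambda_2^2\,k^{-\tau}+O\big(\|F\|_\infty^2k^{-2\tau}\big).
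\end{equation}
\end{lemma}

Put $\varrho(k)=(1+|k|)^{-\tau}$, and let $\mathcal C_\varrho(i_1,\dots,i_p)$ be the sum, over all orderings $(j_1,\dots,j_p)$ of these $p$ indices, of $\varrho(j_1-j_2)\varrho(j_2-j_3)\cdots\varrho(j_p-j_1)$.

\begin{lemma}\label{l:cum}
Let $F$ be an even bounded function of $X_1,\dots,X_w$, let $p\ge2$, and put $D=1+\min_{l\ne l'}|i_l-i_{l'}|$. Then the joint cumulant satisfies
\[
|\cum(F_{i_1},\dots,F_{i_p})|\le C_p\big(|\Lambda_2(F,w)|^p+\|F\|_\infty^pD^{-\tau}\big)\,\mathcal C_\varrho(i_1,\dots,i_p).
\]
\end{lemma}
Both lemmas are proved in Section~\ref{s:lem}.

\section{The results and their interpretation}\label{s:res}

\begin{theorem}\label{t:1}
Let $X$ satisfy the assumptions of Section~\ref{s:ass}, and let $G$ be a non-constant Borel function.
\begin{enumerate}[(i)]
\item If $d\ge1/4$, or if $G$ is not even, then $G(X)$ is not strongly mixing.
\item If $d<1/4$ and $0<\gamma<1-4d$, then for all sufficiently large $\omega$ the process $\{\cos(\omega X_t)\}$ is absolutely regular, with $\beta(m)=O(m^{-\gamma})$.
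\item If $d<1/4$ and $\gamma>1-4d$, then $m^\gamma\alpha(m)\to\infty$ for the process $G(X)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:2}
Let $X$ be fractional Gaussian noise or FARIMA$(0,d,0)$.
\begin{enumerate}[(i)]
\item For every $\gamma\in(0,1)$ there is $d_->0$ such that, for $0<d\le d_-$, the process $\{X_t^2\}$ satisfies $\beta(m)=O(m^{-\gamma})$. For these $d$, the process $G(X)$ is strongly mixing if and only if $G$ is even.
\item For every non-constant $G$ there is $d_+(G)<1/4$ such that $G(X)$ is not strongly mixing for any $d\ge d_+(G)$.
\end{enumerate}
\end{theorem}
The proofs occupy Section~\ref{s:proof}.

\medskip\noindent{\bf Interpretation of the threshold.}
The following count is only a guide to the proofs. On a window of length $n$, the part of $X$ at scales above $n$ resembles a constant of size $n^{-\tau/2}$. An even filter responds to it at the second order $n^{-\tau}$, while the noise in an average over the window is of order $n^{-1/2}$. The squared signal to noise ratio is thus $g=n^{4d-1}$, up to a constant. For Theorem~\ref{t:1}(ii) we must show that no statistic does essentially better. At $d=1/4$ the count is inconclusive. We shall see that products of distant observations then multiply $g$ by about $1+3g\log n$. This gain also outweighs the factor $n^{4d-1}$ when $d$ is close enough to $1/4$.

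\medskip\noindent{\bf There is no reduction principle for mixing.}
The large scale limits in \cite{Ta75,DM,CRTT} depend on $G$ only through its first non-zero Hermite coefficient. Now take fractional Gaussian noise with $d<1/4$ close to $1/4$, and $\omega$ large. The processes $X_t^2$ and $\cos(\omega X_t)$ both have Hermite rank $2$ and summable covariances of order $k^{4d-2}$. The second is absolutely regular and the first is not even strongly mixing. Yet every bounded function of finitely many $X_t^2$ satisfies the central limit theorem with the usual normalization \cite{Ar}.

\medskip\noindent{\bf What is not settled.}
We do not know whether a single value of $d$ separates the two behaviors of $X_t^2$ in Theorem~\ref{t:2}. Our proofs give no useful numerical values for $d_-$ and $d_+$.

\section{Proof of Theorems~\ref{t:1} and~\ref{t:2}}\label{s:proof}

{\bf Notation.} The Hellinger distance is defined by $\He^2(P,P')=\int(\sqrt{\rmd P}-\sqrt{\rmd P'})^2$. Its elementary properties are recalled in Section~\ref{s:aux}. We also use Davydov's inequality \cite{Da}: if $U$ and $U'$ are functions of $Y^-$ and $Y^+$, then for $2<p\le\infty$, with an absolute constant $C$,
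\begin{equation}\label{e:dav}
|\mathrm{Cov}(U,U')|\le C\,\alpha(m)^{1-2/p}\|U\|_p\|U'\|_p .
\end{equation}

The theorems follow from three propositions, proved in Sections~\ref{s:p1}--\ref{s:p3}. The first one concerns weak noisy observations of a Gaussian sequence.

\begin{proposition}\label{p:1}
Let $\gamma,\theta>0$. There is $N=N(\gamma,\theta)$, and for each $C_*$ there is $\epsilon_0>0$, with the following property. Suppose that $2\tau-1\ge\gamma+\theta$ and that $\xi$ has a local representation of order $N$ with constant $C_*$. Given $\xi$, let the $Y_t$ be independent with laws $K_{\xi_t}$, where
\begin{equation}\label{e:chan}
K_x=K_{-x},\qquad\He(K_x,K_{x'})\le\epsilon|x-x'|,\qquad\epsilon\le\epsilon_0 .
\end{equation}
Then $\beta(m)=O(m^{-\gamma}\log^2m)$.
\end{proposition}

\begin{proposition}\label{p:2}
Let $G$ be non-constant. Put $p=2$ if $G$ is even and $p=1$ otherwise. Then for some $w$ there is a bounded centered function $F$ of $Y_1,\dots,Y_w$ with $\Lambda_p(F,w)\ne0$.
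\end{proposition}

For $0<g<1$ set $M=\lceil g^{-40}\rceil$. A {\it $g$-detector at scale $w$} is a centered function $F$ of $Y_1,\dots,Y_w$ such that
\begin{equation}\label{e:det}
|F|\le g^{-2},\qquad\Lambda_2(F,w)=\sqrt g,\qquad\Var(F_1+\dots+F_M)\le M .
\end{equation}

\begin{proposition}\label{p:3}
There is $g_0>0$, depending only on the constants in Lemmas~\ref{l:two} and~\ref{l:cum}, with the following property. Let $G$ be even, $g\le g_0$ and $1/2\le\tau\le1/2+g^2$. If there is a $g$-detector at scale $w$, then there is one at a scale larger than $w$.
\end{proposition}

\noindent{\bf The positive statements.}
Apply Proposition~\ref{p:1} with a slightly larger $\gamma$, to absorb the logarithm. For Theorem~\ref{t:1}(ii), use Lemma~\ref{l:rep}(i) and let $K_x$ be the law of $\cos(\omega(\sigma Z_0+x))$. It is even in $x$. Modulo $2\pi$, the variable $\omega(\sigma Z_0+x)$ has density
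\[
\frac1{2\pi}\Big(1+2\sum_{k\ge1}e^{-k^2\omega^2\sigma^2/2}\cos k(y-\omega x)\Big).
\]
So (\ref{e:chan}) holds with $\epsilon=C\omega e^{-\omega^2\sigma^2/2}$ when $\omega$ is large.

For Theorem~\ref{t:2}(i), use Lemma~\ref{l:rep}(ii) and let $K_x$ be the law of $(\sigma Z_0+\sqrt d\,x)^2$. Then (\ref{e:chan}) holds with $\epsilon=\sqrt d$, and $\theta$ and $C_*$ can be fixed for all small $d$. An even function of $X_t$ is a function of $X_t^2$. The converse is contained in Theorem~\ref{t:1}(i).

\medskip\noindent{\bf The case where $G$ is not even or $d>1/4$.}
We follow the argument of \cite{Ro,BT}, with the function $F$ of Proposition~\ref{p:2}. Here $p\tau<1$. Put
\[
T_n=n^{p\tau/2-1}\sum_{0<i\le n}F_i,\qquad T_n'=n^{p\tau/2-1}\sum_{2n<i\le3n}F_i .
\]
By (\ref{e:two}), $\E T_n^2$ is bounded and $\E T_nT_n'$ has a positive limit. Apply (\ref{e:two}) also to $F$ minus its projection on the $p$th chaos, for which $\Lambda_p=0$. This shows that $T_n$ differs by $o(1)$ in $L^2$ from an element of that chaos. By hypercontractivity, $\{T_n^2\}$ is uniformly integrable. If $\alpha(nw)\to0$, truncation and (\ref{e:dav}) would give $\E T_nT_n'\to0$. Hence $Y$ is not strongly mixing.

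\medskip\noindent{\bf Proof of Theorem~\ref{t:1}(iii).}
We may suppose $G$ even. Define $T_n,T_n'$ as above but with the normalization $n^{-1/2}$. By (\ref{e:two}), $\E T_nT'_n\ge cn^{1-2\tau}$ for large $n$. The matrix $(\varrho(i-j))_{i,j\le n}$ has Hilbert--Schmidt norm $O(\sqrt n)$, because $2\tau>1$. The trace of its $q$th power is therefore $O(n^{q/2})$ for $q\ge2$. By Lemma~\ref{l:cum}, all cumulants of $T_n$, hence all its moments, are bounded. Now (\ref{e:dav}) gives $\alpha(nw)\ge c_qn^{-(1-4d)q/(q-2)}$ for every $q>2$ and all large $n$. Since $\alpha$ is non-increasing, the claim follows.

\medskip\noindent{\bf The case $d=1/4$, and Theorem~\ref{t:2}(ii).}
We may again suppose $G$ even. Let $d=1/4$, take $F$ from Proposition~\ref{p:2}, and multiply it by $\sqrt g/\Lambda_2(F,w)$. By (\ref{e:two}), the variance in (\ref{e:det}) is then at most $CgM\log M$. So we obtain a $g$-detector if $g\le g_0$ is small enough. Fix such a $g$.

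In a standard family, $\Lambda_2(F,w)$ is continuous in $d$ and all constants are uniform. After recentering $F$, the same small $g$ therefore works for all $d\le1/4$ close enough to $1/4$. We also require $\tau\le1/2+g^2$.

Proposition~\ref{p:3} now gives $g$-detectors at scales $w_j\to\infty$. By (\ref{e:two}), each satisfies
\[
\E F_0F_k\ge\tfrac12gk^{-2\tau}-Cg^{-4}k^{-2}.
\]
The right side does not depend on $j$ and is positive for some fixed $k\ge2$. By (\ref{e:dav}) the left side is at most $Cg^{-4}\alpha(w_j)$. Hence $Y$ is not strongly mixing, and both theorems are proved. \hfill$\Box$

\subsection{Proof of Proposition~\ref{p:1}}\label{s:p1}

Set $A=1/\theta$ and $\kappa=\gamma/5$, and fix an integer $N>(A+1)/\kappa$. Note that $\gamma+\theta<\tau<1$. Below, constants depend only on $\gamma,\theta,C_*$, and we assume $\epsilon\le1$.

For an interval $B$, let $\xi^B$ be the sum of the atoms contained in $B$. For a sequence $h$, let $P_B^h$ be the law of the observations $(Y_t)_{t\in B}$ when the input $\xi$ is replaced by $\xi^B+h$. From (\ref{e:chan}) and the symmetry of $\xi^B$,
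\begin{equation}\label{e:triv}
P_B^{-h}=P_B^h,\qquad\He(P_B^{h+\varphi},P_B^h)\le\epsilon\|\varphi\|_{\ell^2(B)} .
\end{equation}
The core of the proof is the following property, which we establish by induction on $n$.
\begin{description}
\item{$\mathcal P(n)$:} Let $J=[-5n,5n]$. If $\varphi$ is supported in $[-n,n]$, $\|\varphi\|_n\le\log^2n$ and $\|h\|_{n,[-4n,4n]}\le\log^2n$, then
\[
\He(P_J^{h+\varphi},P_J^h)\le n^{-\gamma/2}\|\varphi\|_n+n^{-A}.
\]
\end{description}
This is an interior estimate. We first extend it up to the boundary. Put $\delta_B(t)=\mathrm{dist}(t,\Z\setminus B)$ and $B(k)=\{t:k\le\delta_B(t)\le20k\}$.

\begin{lemma}\label{l:wh}
Let $B$ be a finite interval or a half-line, and let $k_0$ exceed a suitable constant. Let $k$ range over the powers of two in $[k_0,|B|]$. Suppose that, for all these $k$, $\mathcal P(k)$ holds and $\|h\|_{k,B(k)},\|\varphi\|_{k,B(k)}\le\log^{3/2}k$. Then
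\[
\He(P_B^{h+\varphi},P_B^h)\le\epsilon\|\varphi\|_{\ell^2(0<\delta_B<16k_0)}+C\sum_k\big(k^{-\gamma/2}\|\varphi\|_{k,B(k)}+k^{-A}\big).
\]
\end{lemma}

\begin{proof}
For each $k$, choose a maximal $k/2$-separated set of centers $x$ in $\{8k\le\delta_B<16k\}$. Their number is bounded. Attach to $x$ a cutoff at scale $k$ which equals $1$ on $[x-k/2,x+k/2]$ and vanishes outside $[x-k,x+k]$. List all these cutoffs as $\chi_1,\chi_2,\dots$ and put $\varphi_j=\varphi\,(1-\prod_{i\le j}(1-\chi_i))$, $\varphi_0=0$. The difference $\varphi-\lim_j\varphi_j$ is bounded by $|\varphi|$ and vanishes where $\delta_B\ge16k_0$. By (\ref{e:triv}) it accounts for the first term. It remains to add up the distances between $P_B^{h+\varphi_j}$ and $P_B^{h+\varphi_{j-1}}$. For a half-line this is legitimate because $\He$ is the supremum of the distances between marginals on finite windows.

Let $\chi_j$ have center $x$ and scale $k$. Put $J=x+[-5k,5k]\subset B$ and $E=x+[-4k,4k]\subset B(k)$. Only boundedly many cutoffs meet $E$, and their scales are comparable to $k$. Hence
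\[
\|\varphi_j-\varphi_{j-1}\|_k+\|\varphi_{j-1}\|_{k,E}\le C\|\varphi\|_{k,B(k)} .
\]
Condition on $h'=\xi^B-\xi^J$. The observations outside $J$ are then independent of those in $J$, and have the same law for both shifts. The atoms of $h'$ which meet $E$ have size greater than $k$. By (\ref{e:tail}), $\|h'\|_{k,E}\le\log k$ outside an event of probability at most $k^{-2A}$. In that case a translate of $\mathcal P(k)$ applies, with background $h+\varphi_{j-1}+h'$ and perturbation $\varphi_j-\varphi_{j-1}$. Convexity of $\He^2$ gives the stated contribution.
\end{proof}

\begin{lemma}\label{l:ind}
If $\epsilon$ is small enough, $\mathcal P(n)$ holds for all $n$.
\end{lemma}

\begin{proof}
By (\ref{e:triv}), $\mathcal P(n)$ holds for $n\le n_0$ when $\epsilon\le1/(2n_0)$. It is therefore enough to find constants $n_0$ and $\epsilon_1$ such that, for $\epsilon\le\epsilon_1$ and $n>n_0$, the properties $\mathcal P(k)$, $k<n$, imply $\mathcal P(n)$. Put
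\[
w=\lfloor n^{1-\kappa}\rfloor,\qquad L=n/w .
\]
We call an event negligible if its probability is $O(n^{-q})$ for every $q$.

\medskip{\it Step 1: blocks.}
Choose consecutive intervals $B_1,\dots,B_l$ of length $w$ whose union $Q$ satisfies $[-3n,3n]\subset Q\subset[-4n,4n]$. Then $l\le9L$. Number the cuts which delimit them from $0$ to $l$, so that $B_i$ lies between cuts $i-1$ and $i$. Split the atoms contained in $J$ into four classes:
\begin{itemize}
\item those contained in some $B_i$, with sums $\xi^{B_i}$;
\item those of size at most $w$ which straddle a cut $i$, with sums $\zeta_i$ (such an atom straddles only one cut);
\item those of size in $(w,n]$ which meet $[-2n,2n]$, with sum $u$, supported in $Q$;
\item all others, with sum $h_1$.
\end{itemize}
The atoms of $h_1$ which meet $Q$ have size greater than $w$, and those which meet $[-2n,2n]$ have size greater than $n$. Condition on $h_1$ and absorb it into $h$. By (\ref{e:tail}), outside a negligible event we now have
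\[
\|h\|_{n,[-2n,2n]}\le2\log^2n,\qquad\|h\|_{w,Q}\le\log w+o(1).
\]

For $0<i<l$, write $\zeta_i=\varsigma_i\hat\zeta_i$, where $\hat\zeta_i$ is a copy of $\zeta_i$ and the $\varsigma_i$ are independent uniform signs. For $i=0$ and $i=l$, put $\varsigma_i=1$ and $\hat\zeta_i=\zeta_i$. We condition on all the $\hat\zeta_i$, but not on the signs. By convexity it suffices to bound the average of the conditional $\He^2$. The observations outside $Q$ are now independent of those in $Q$ and unaffected by $\varphi$, so we drop them.

\medskip{\it Step 2: moving the shifts into the Cameron--Martin space of $u$.}
Let $\Pi=\Pi_w$. Let $\chi$ be a cutoff at scale $n$, equal to $1$ on $[-3n/2,3n/2]$ and supported in $[-7n/4,7n/4]$. Put
\[
\varphi^*=\varphi-(1-\Pi)^N\varphi,\qquad h^*=h-(1-\Pi)^N(\chi h).
\]
We have $\|(1-\Pi)^Nz\|_\infty\le(2w)^N\|\Delta^Nz\|_\infty$. Hence the two corrections have $\ell^2$ norm $O(\sqrt nL^{-N}\log^2n)=o(n^{-A})$. By (\ref{e:triv}) we may replace $(h,\varphi)$ by $(h^*,\varphi^*)$ at a cost $o(n^{-A})$. Moreover $\|\varphi^*\|_w+\|h^*-h\|_w=o(1)$, and $\varphi^*$ is supported in $[-5n/4,5n/4]$.

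Observe that $\varphi^*=\Pi\sum_{j<N}(1-\Pi)^j\varphi$, and that $h^*=\Pi\sum_{j<N}(1-\Pi)^j(\chi h)$ wherever $\chi=1$. Write $|\cdot|_E$ for the Cameron--Martin norm relative to the restriction of $u$ to $E$. For a block $B_i$ which meets the support of $\varphi^*$, apply (R2) to the restrictions of these two sums to $B_i-[0,2w]$. Apply it also to the whole of the first sum. This gives
\begin{equation}\label{e:cm}
|\varphi^*|_{B_i}^2\le CL^{-\tau}\|\varphi\|_n^2,\qquad|h^*|_{B_i}^2\le CL^{-\tau}\log^4n,\qquad|\varphi^*|_Q^2\le CL\|\varphi\|_n^2 .
\end{equation}

Let $S$ be an independent uniform sign which selects one of the two laws to be compared, and put $v=u+h^*+\mathbf 1_{\{S=1\}}\varphi^*$. By (\ref{e:lecam}), it suffices to bound
\[
\mathcal I=\big\|\E[S\mid\text{observations}]\big\|_2^2 .
\]
Given $v$ and the signs, the blocks are independent. By the evenness in (\ref{e:triv}), block $i$ has law
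\[
q^i_{\pi_i,v_i}:=P_{B_i}^{\hat\zeta_{i-1}+\pi_i\hat\zeta_i+v_i},\qquad\text{where }\pi_i=\varsigma_{i-1}\varsigma_i,\quad v_i=\varsigma_{i-1}v|_{B_i}.
\]
We replace $v_i$ by $0$ whenever $\|v_i\|_{w,B_i}>3\log w$. By (\ref{e:tail}), this happens only on a negligible event.

\medskip{\it Step 3: a block says little about $\pi_i$, and much less about $v_i$.}
The atoms of $\zeta_{i-1}$ and $\zeta_i$ which meet $B_i(k)$ have size greater than $k$. Consider the condition
\begin{equation}\label{e:good}
\|\hat\zeta_{i-1}\|_{k,B_i(k)}\le\log k,\qquad\|\hat\zeta_i\|_{k,B_i(k)}\le\log k .
\end{equation}
By (\ref{e:tail}), outside a negligible event it holds for all $i$ and all powers of two $k\ge w^\theta$. Apply Lemma~\ref{l:wh} with $k_0=w^\theta$. For $\pi=\pm1$ and $\|v'\|_{w,B_i}\le3\log w$,
\begin{align*}
\He(q^i_{\pi,v'},q^i_{\pi,0})&\le C\log w\Big(w^{(\theta-\tau)/2}+\sum_kk^{-\gamma/2}(k/w)^{\tau/2}\Big)+Cw^{-\theta A}\\
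&\le Cw^{-\gamma/2}\log w=:\eta .
\end{align*}

Next let $k_1$ be a large constant. Call $B_i$ {\it regular} if (\ref{e:good}) holds for all powers of two $k\ge k_1$, and if $\hat\zeta_{i-1}$ and $\hat\zeta_i$ have $\ell^2$ norm at most $k_1$ on $\{0<\delta_{B_i}<16k_1\}$. By (\ref{e:tail}) and Markov's inequality, a block is regular with probability at least $1/2$. Non-adjacent blocks are regular independently. For a regular block, Lemma~\ref{l:wh} with $k_0=k_1$ and $h=0$ gives
\[
\He(q^i_{\pi,0},P^0_{B_i})\le2\epsilon k_1+C\sum_{k\ge k_1}(k^{-\gamma/2}\log k+k^{-A})\le1/20,
\]
if $k_1$ is large and $\epsilon\le\epsilon_1:=1/(80k_1)$. The whole family $q^i$ then has Hellinger diameter at most $1/10+2\eta\le1/8$.

\medskip{\it Step 4: erasure.}
Apply Lemma~\ref{l:era} to the blocks one after the other, each time conditionally on the current outputs of the other blocks. We find that $\mathcal I$ does not decrease if the observations are replaced by the following reports, whose types are drawn independently. A block is {\it open} with probability $16\eta^2$, and then reports $(\pi_i,v_i)$. A regular block is {\it silent} with probability $1/2$, and then reports nothing. In all other cases the block reports $\pi_i$. We may undo the truncation of $v_i$ in the reports, since this only adds information.

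There are at least $L$ blocks on each side of $[-5n/4,5n/4]$. Outside a negligible event, each side contains a silent block. Condition on the types of the blocks and distinguish three cases.

If no block is open, or if the only open block does not meet the support of $\varphi^*$, then the reports are independent of $S$.

Suppose that the only open block $B_i$ meets the support of $\varphi^*$. This has probability at most $CL\eta^2$. Let $B_j$ and $B_{j'}$ be silent, with $j<i<j'$. Reversing the signs $\varsigma_j,\dots,\varsigma_{j'-1}$ preserves their law and all the reported products, but reverses $\varsigma_{i-1}$. So the only information about $S$ is $v|_{B_i}$ multiplied by an independent uniform sign. By Lemma~\ref{l:sign} and (\ref{e:cm}), the conditional value of $\mathcal I$ is at most $CL^{-2\tau}\|\varphi\|_n^2\log^4n$.

Two or more blocks are open with probability at most $CL^2\eta^4$. In this case we reveal all of $v$. By Lemma~\ref{l:sign} and (\ref{e:cm}), the conditional value of $\mathcal I$ is at most $CL\|\varphi\|_n^2$.

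Collecting the terms, we obtain
\[
\He^2(P_J^{h+\varphi},P_J^h)\le C\big(L^{1-2\tau}w^{-\gamma}+L^3w^{-2\gamma}\big)\|\varphi\|_n^2\log^6n+o(n^{-2A}).
\]
The two terms in parentheses are of order $n^{-\gamma-\kappa(2\tau-1-\gamma)}$ and $n^{-\gamma-2\kappa(1-\gamma)}$. Both are $O(n^{-\gamma-\kappa\theta})$. Hence $\mathcal P(n)$ holds once $n$ exceeds a constant $n_0$.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{p:1}.}
Let $\varphi$ be the sum of the atoms which meet both $(-\infty,0]$ and $[m,\infty)$. Given $\varphi$, the past $Y^-$ and the future $Y^+$ are independent. Denote their conditional laws by $P_-^\varphi$ and $P_+^\varphi$.

Let $B=[1,\infty)$, and let $\chi$ be a cutoff at scale $m$ equal to $0$ on $(-\infty,m/2]$ and to $1$ on $[m,\infty)$. Then $P_+^\varphi$ is a marginal of $P_B^{\chi\varphi}$. By (\ref{e:tail}), with probability $1-O(m^{-2})$ we have $\|\chi\varphi\|_{k,B(k)}\le C\log k$ for all powers of two $k\ge m/40$. On that event, Lemmas~\ref{l:wh} and~\ref{l:ind}, with $k_0=m/40$, give $\He(P_+^\varphi,P_+^0)\le Cm^{-\gamma/2}\log m$. The same holds for the past. Thus the signed measures $D_\pm=P_\pm^\varphi-P_\pm^0$ satisfy $\E\|D_\pm\|_{TV}^2\le Cm^{-\gamma}\log^2m$. Finally,
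\[
\mathcal L(Y^-,Y^+)-\mathcal L(Y^-)\otimes\mathcal L(Y^+)=\E[D_-\otimes D_+]-\E D_-\otimes\E D_+ ,
\]
and the Cauchy--Schwarz inequality completes the proof. \hfill$\Box$

\subsection{Proof of Proposition~\ref{p:2}}\label{s:p2}

Put $G_0=\arctan G-\E\arctan G(X_0)$. This function is bounded, centered and non-constant, and it is even exactly when $G$ is. Let $c_q(\mu)=\E[G_0(X_0+\mu)H_q(X_0)]$, where $H_q$ is the $q$th Hermite polynomial. Then $c_q'=c_{q+1}$. Write $c_q=c_q(0)$, and let $q_0\ge1$ be the first index with $c_q\ne0$. The series below converge locally uniformly in $\mu$ for large $k$, together with their derivatives, by the bound in (\ref{e:diag}).

If $G$ is even, then
\[
\frac{\partial^2}{\partial\mu^2}\E\,G_0(X_0+\mu)G_0(X_k+\mu)\Big|_{\mu=0}=2\sum_{q\ge0}(c_{q+1}^2+c_qc_{q+2})\frac{r(k)^q}{q!}\sim\frac{2c_{q_0}^2\,r(k)^{q_0-1}}{(q_0-1)!}
\]
as $k\to\infty$. This is non-zero for large $k$.

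If $G$ is not even, let $q_1$ be the first odd index with $c_{q_1}\ne0$, and let $l>q_1$ be odd. By (\ref{e:diag}), the derivative at $\mu=0$ of $\E\prod_{j\le l}G_0(X_{jk}+\mu)$ is
\[
\sum_{\mathbf n}\ \prod_{j<j'}\frac{r((j'-j)k)^{n_{jj'}}}{n_{jj'}!}\ \sum_jc_{1+\deg j}\prod_{j'\ne j}c_{\deg j'} .
\]
In each product of $l$ coefficients, the indices have an odd sum. For a non-zero product this sum is at least $q_1+(l-1)q_0$, and in case of equality the product is $c_{q_1}c_{q_0}^{l-1}$. Equality does occur. Indeed $(q_1-1,q_0,\dots,q_0)$ is the degree sequence of a multigraph without loops, since its sum is even and no entry exceeds the sum of the others. The terms with the fewest edges thus have a common sign, and they dominate as $k\to\infty$. So the derivative is non-zero for large $k$.

In both cases, center the product and shift it in time. \hfill$\Box$

\subsection{Proof of Proposition~\ref{p:3}}\label{s:p3}

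Let $F$ satisfy (\ref{e:det}). Put
\[
n=\lceil\exp(g^{-1/2})\rceil,\qquad\delta=g\log n\sim\sqrt g .
\]
All asymptotic notation refers to $g\to0$, uniformly in $w$, $F$ and $\tau$. Note that $g\log M=o(\delta)$, that $\delta\log^2M=o(1)$, and that $k^{-\tau}=k^{-1/2}(1+o(\delta))$ for $1\le k\le nM^2$. We write $\rho(k)=(1+|k|)^{-1/2}\ge\varrho(k)$.

\medskip{\it Step 1: averaging.}
Let $U=M^{-1/2}(F_1+\dots+F_M)$. It lives at scale $Mw$, and we denote its shifts at that scale by $U_i$. Then $\E U^2\le1$ and
\begin{equation}\label{e:U1}
\Lambda_2(U,Mw)=M^{1/2-\tau}\sqrt g=\sqrt g\,(1+o(\delta)).
\end{equation}
Sum (\ref{e:two}) and (\ref{e:prod}) over the $M^2$ pairs of indices in two groups. We get
\begin{align}
|\E U_0U_k|&\le\frac g{2k}+\frac{Cg}{k^2},&&k\ge1,\label{e:U2}\\
\Lambda_2(U_0U_k,Mw)&=2gk^{-1/2}(1+o(1))+O(g/k),&&1\le k\le n.\label{e:U3}
\end{align}
Indeed the remainders in (\ref{e:two}) and (\ref{e:prod}) contribute $O(g^{-4}M^{-1}k^{-2}\log M)$ and $O(g^{-4}M^{-1/2}k^{-1})$, respectively. We also claim that
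\begin{equation}\label{e:U4}
|\cum(U_{i_1},\dots,U_{i_p})|\le Cg^{p/2}\log^2M\;\mathcal C_\rho(i_1,\dots,i_p),\qquad3\le p\le8 .
\end{equation}
To see this, put $\vartheta(k)=1+M^{1/2}\rho(k)$. For $j$ in the $i$th group and $j'$ in the $i'$th group,
\[
\rho(j-j')\le CM^{-1/2}\rho(i-i')\,\vartheta(j-j').
\]
By Lemma~\ref{l:cum}, it then suffices to bound the average, over $j_1,\dots,j_p$ in their groups, of
\[
\Big(g^{p/2}+g^{-2p}\sum_{l<l'}\rho(j_l-j_{l'})\Big)\,\vartheta(j_1-j_2)\cdots\vartheta(j_p-j_1).
\]
The averages of $\vartheta$, $\vartheta^2$ and $\vartheta\rho$ over $M$ consecutive integers are $O(1)$, $O(\log M)$ and $O(M^{-1/2}\log M)$. Hence the product of $\vartheta$ along a path with at least two edges, averaged over its inner vertices, is $O(\log M)$ uniformly in the endpoints. Cut the cycle into two paths at $j_l$ and $j_{l'}$. At most one of them is a single edge, since $p\ge3$. The average is thus at most $C(g^{p/2}+g^{-2p}M^{-1/2})\log^2M$. This proves (\ref{e:U4}), because $M^{-1/2}\le g^{20}$.

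\medskip{\it Step 2: a quadratic correction.}
At the scale $w'=nMw$, define
\begin{equation}\label{e:Fp}
F'=n^{-1/2}\Big(\sum_{i\le n}U_i+\sqrt g\sum_{i\ne j\le n}|i-j|^{-1/2}\,(U_iU_j-\E U_iU_j)\Big).
\end{equation}
Since $\sum_{i\ne j\le n}|i-j|^{-1}\sim2n\log n$, relations (\ref{e:U1}) and (\ref{e:U3}) give
\begin{equation}\label{e:gain}
\Lambda_2(F',w')=\sqrt g\,\big(1+4\delta+o(\delta)\big).
\end{equation}

Now let $\Gamma$ be the covariance matrix of $U_1,\dots,U_{nM}$. Let $c=(c_{ij})$ be the block diagonal matrix made of $M$ copies of $(|i-j|^{-1/2}\mathbf 1_{i\ne j})_{i,j\le n}$. Then
\begin{align*}
n\Var\Big(\sum_{k\le M}F'_k\Big)={}&\sum_{i,j}\Gamma_{ij}+2g\tr(c\Gamma c\Gamma)+2\sqrt g\sum c_{ij}\cum(U_i,U_j,U_k)\\
&+g\sum c_{ij}c_{kl}\cum(U_i,U_j,U_k,U_l).
\end{align*}
By (\ref{e:U2}), the absolute row sums of $\Gamma$, and so its operator norm, are at most $1+\delta+o(\delta)$. The first term is therefore at most $nM(1+\delta+o(\delta))$. The second is at most $2g\|\Gamma\|^2\|c\|_{HS}^2\le nM(4\delta+o(\delta))$.

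In the last two terms use (\ref{e:U4}) and $c_{ij}\le C\rho(i-j)$. We obtain sums of products of $\rho$ over the edges of three kinds of graphs: a triangle with one doubled edge, a square with two opposite edges doubled, and the complete graph on four vertices. Each is the edge-disjoint union of two spanning trees. By the Cauchy--Schwarz inequality, a graph with $p$ vertices contributes at most $CnM\log^{p-1}(nM)$. The last two terms are thus $O(nM(\delta^2+\delta^3)\log^2M)=o(nM\delta)$. Hence
\begin{equation}\label{e:loss}
\Var(F'_1+\dots+F'_M)\le M\big(1+5\delta+o(\delta)\big).
\end{equation}

\medskip{\it Step 3: truncation.}
Let $V$ be a centered Gaussian sequence with covariance $\rho$, which is positive definite by P\'olya's criterion. The joint cumulants of order $p\ge2$ of the $V_i^2$ are equal to $2^{p-1}\mathcal C_\rho/p$. By (\ref{e:U2}) and (\ref{e:U4}), for a suitable constant $C_1$, the cumulants of order at most $8$ of the $U_i$ are dominated in absolute value by those of $C_1(V_i^2-1)$.

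Let $F''$ be given by (\ref{e:Fp}) with $C_1(V_i^2-1)$ in place of $U_i$. The moment $\E F'^4$ is a polynomial in the cumulants with non-negative coefficients; the centering only removes some terms. Hence $\|F'\|_4\le\|F''\|_4$. As $F''$ is a Gaussian polynomial of degree four, hypercontractivity and the computation of Step 2 give
\[
\|F'\|_4^2\le C\Var F''\le C(\log n+\sqrt g\log^2n+g\log^3n)\le Cg^{-1/2}.
\]
Let $\bar F$ be the centered version of $F'\mathbf 1_{\{|F'|\le g^{-2}/2\}}$. Then $|\bar F|\le g^{-2}$ and $\|F'-\bar F\|_2\le2g^2\|F'\|_4^2\le Cg^{3/2}$. By Lemma~\ref{l:two}, passing from $F'$ to $\bar F$ changes $\Lambda_2$ by $O(g^{3/2})=o(\delta\sqrt g)$. It changes the standard deviation in (\ref{e:loss}) by $O(g^{3/2}\sqrt{M\log M})=o(\delta\sqrt M)$. So (\ref{e:gain}) and (\ref{e:loss}) hold for $\bar F$.

Finally divide $\bar F$ by $\Lambda_2(\bar F,w')/\sqrt g=1+4\delta+o(\delta)$. The variance in (\ref{e:det}) becomes at most $M(1-3\delta+o(\delta))$, which is less than $M$ for small $g$. We have obtained a $g$-detector at scale $w'$. \hfill$\Box$

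\section{Proof of Lemmas~\ref{l:rep}, \ref{l:two} and~\ref{l:cum}}\label{s:lem}

\subsection{Proof of Lemma~\ref{l:rep}}

Let $\psi\ge0$ be smooth, supported in $[0,1]$, with integral one. Put $\Psi(y)=\int\psi(x)\psi(x+y)\,\rmd x$ and
\[
\nu(s)=\sum_{p=0}^{2N+1}\frac{b_p\,s^{-1-\tau-p}}{\int_0^1y^{\tau+p-1}\Psi(y)\,\rmd y}.
\]
For $s_0\geq2$ large enough, $\nu(s)$ is comparable to $s^{-1-\tau}$ on $[s_0,\infty)$. Our first atoms are the pairs $a=(x,s)\in\mathbb R\times[s_0,\infty)$, with Lebesgue measure, and
\[
\phi_a(t)=\sqrt{\nu(s)/s}\ \psi((t-x)/s),\qquad I_a=\Z\cap(x,x+s).
\]
They satisfy (R1), since $\int|\Delta^p\phi_a(t)|^2\rmd x\le C\nu(s)s^{-2p}$. For (R2), take
\[
m(x,s)=\frac{z(\lfloor x\rfloor)\,\mathbf 1_{[w+2,2w]}(s)}{(w-2)\sqrt{s\nu(s)}} .
\]
Then $\int m^2\le Cw^{\tau-1}\|z\|^2_{\ell^2}$, and $\int\phi_am$ is the convolution of $z$ with the probability
\[
k\mapsto\frac1{w-2}\int_{w+2}^{2w}\!\int_0^1s^{-1}\psi((k-x)/s)\,\rmd x\,\rmd s .
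\]

The sum of these atoms has covariance $r'(k)=\int_{s_0}^\infty\nu(s)\Psi(k/s)\,\rmd s$. For $k\ge s_0$ this equals $\sum_{p\le2N+1}b_pk^{-\tau-p}$. So $r''=r-r'$ is $O(k^{-\tau-2N-2})$, and its Fourier series $f''$ is continuous. Each scale $s$ contributes a non-negative spectral density to $r'$, so $f''$ increases with $s_0$. As $s_0\to\infty$, it tends to $f(\lambda)>0$ at $\lambda\ne0$. It tends to $+\infty$ at $\lambda=0$, because $\sum_k\Psi(k/s)$ is comparable to $s$ and $\int^\infty s\nu(s)\,\rmd s=\infty$. By compactness we can fix $s_0$ so that $\min f''>0$.

For each $t\in\Z$ and each $k$ larger than an integer $k_*$, add an atom of mass one with
\[
\phi=|r''(k)|^{1/2}\big(\mathbf 1_{\{t\}}+\operatorname{sign}(r''(k))\mathbf 1_{\{t+k\}}\big),\qquad I=[t,t+k].
\]
These atoms satisfy (R1), by the decay of $r''$. They account for $r''(k)$ when $|k|>k_*$, and their spectral density is at most $C\sum_{k>k_*}|r''(k)|$. For large $k_*$, what remains of $f''$ is a positive trigonometric polynomial. By the Fej\'er--Riesz theorem it is the spectral density of $\sigma Z$ plus an independent finite moving average. The latter is a sum of atoms of bounded size. This proves (i).

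For (ii), make the same construction for $r/d$, with $k_*=0$ and with $s_0$ chosen only to control $\nu$. All constants are uniform in $d$. The sum $\xi$ of the atoms has covariance $r(k)/d$ for $k\ne0$ and bounded variance. Take $\sigma^2=1-d\Var\xi_0$. \hfill$\Box$

\subsection{Proof of Lemma~\ref{l:two}}

Let $B$ be an interval of length $w$ and $U=\sum_{t\in B}x_tX_t$. For any sequence $z$ on $B$,
\begin{equation}\label{e:dual}
\Big|\sum_{t\in B}x_tz_t\Big|\le Cw^{\tau/2}\big(\max|z|+w\max|\Delta z|\big)\|U\|_2 .
\end{equation}
Indeed, extend $z$ by linear interpolation to a sequence supported in an interval of length $3w$. By Parseval's identity, the Cauchy--Schwarz inequality and (\ref{e:low}), the square of the left side is at most $C\|U\|_2^2\int|\hat z|^2|\lambda|^{2d}\rmd\lambda$. Then use $|\lambda|^{2d}\le w^{-2d}(1+w^2\lambda^2)$.

Define $e_B\in\mathfrak H_B$ by $\E[e_BX_t]=(b_0w^{-\tau})^{1/2}$ for $t\in B$. By (\ref{e:dual}), $\|e_B\|\le C$. Let $B'=B+kw$, where $k\ge2$ need not be an integer. Apply (\ref{e:dual}) in each variable to the kernel $r(t'-t)-b_0(kw)^{-\tau}$ on $B\times B'$. By (\ref{e:exp}) and (\ref{e:low}), the projection $R$ from $\mathfrak H_{B'}$ to $\mathfrak H_B$ satisfies, in operator norm,
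\begin{equation}\label{e:R}
R=k^{-\tau}\,e_B\otimes e_{B'}+O(k^{-1-\tau}).
\end{equation}

From now on we identify translated intervals and write $e$ for $e_B$. Shifting $X$ by $\mu(b_0w^{-\tau})^{1/2}$ changes the kernels of $F$, and the derivative of $\ff_q$ in $\mu$ is the contraction $\ff_{q+1}[e]$. Hence $\Lambda_p=\langle\ff_p,e^{\otimes p}\rangle$ and $|\Lambda_p|\le C\|F\|_2$. This bound makes (\ref{e:two}) and (\ref{e:prod}) trivial for bounded $k$; for (\ref{e:prod}), apply it to $F_0F_k$ at the scale $(k+1)w$.

For large $k$, insert (\ref{e:R}) in $\E F_0F_k=\sum_q\langle\ff_q,R^{\otimes q}\ff_q\rangle/q!$ to get (\ref{e:two}). Differentiating this series twice in $\mu$ gives
\[
\sum_q\frac1{q!}\Big(\langle\ff_{q+2}[e,e],R^{\otimes q}\ff_q\rangle+\langle\ff_q,R^{\otimes q}\ff_{q+2}[e,e]\rangle+2\langle\ff_{q+1}[e],R^{\otimes q}\ff_{q+1}[e]\rangle\Big).
\]
The $q$th term is $O((q+2)^2\|R\|^q\|F\|_2^2)$. For centered even $F$ we have $\ff_0=\ff_1=0$. So the term $q=0$ vanishes, and the term $q=1$ is $2\Lambda_2^2k^{-\tau}+O(\|F\|_2^2k^{-1-\tau})$. This proves (\ref{e:prod}). \hfill$\Box$

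\subsection{Proof of Lemma~\ref{l:cum}}

Let $D_0$ be a large constant depending on $p$. Group the indices into $l$ clusters, contained in intervals of a common length $\ell$ which are at mutual distances at least $D_0\ell$. This can be done with $\ell\le C$: start from singletons, and merge two clusters and enlarge $\ell$ whenever the condition fails. If $D>D_0+2$, the clusters are singletons. Otherwise it suffices to prove the bound $C\|F\|_\infty^p\mathcal C_\varrho$, which is trivial when $l=1$.

Let $l\ge2$. By (\ref{e:R}) at the scale $\ell w$, the projection between two clusters $j,j'$ has norm at most $\rho_{jj'}:=C(\ell/\mathrm{dist}(j,j'))^\tau\le CD_0^{-\tau}$. Write the cumulant as a polynomial in the moments, and expand each moment by (\ref{e:diag}) over the clusters. We obtain a series indexed by multigraphs $\mathbf n$ on the clusters, whose terms are bounded by $C\|F\|_\infty^p\prod(C\rho_{jj'})^{n_{jj'}}$.

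Only graphs with even degrees occur, because products of even functions are even. Only connected graphs occur. To see this, multiply each $R_{jj'}$ by a parameter in $[0,1]$, which still defines a Gaussian law when $D_0$ is large. The cumulant vanishes whenever the clusters split into two independent groups, and we can identify the coefficients of the resulting power series.

A connected graph with even degrees has an Euler tour. The triangle inequality gives $\rho_{xy}\rho_{yz}\le C\rho_{xz}\max(\rho_{xy},\rho_{yz})$ for distinct $x,y,z$. Removing the repeated visits of the tour one at a time, we see that for a graph with $E$ edges,
\[
\prod\rho_{jj'}^{\,n_{jj'}}\le\big(C\max\rho_{jj'}\big)^{E-l}\times\big(\text{product of the $\rho_{jj'}$ along a cycle through all clusters}\big).
\]
The last factor is at most $C\mathcal C_\varrho(i_1,\dots,i_p)$, since $\ell\le C$. There are at most $p^{2E}$ graphs with $E$ edges. For $D_0$ large the series is thus bounded by $C\|F\|_\infty^p\mathcal C_\varrho$.

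When the clusters are singletons, the graphs with more than $p$ edges contribute $O(\|F\|_\infty^pD^{-\tau}\mathcal C_\varrho)$. The others are cycles. Each contributes a multiple of the trace of a product of $p$ operators $\ff_2R_{jj'}$. By (\ref{e:R}), this is $O((|\Lambda_2|^p+\|F\|_\infty^pD^{-1})\mathcal C_\varrho)$. \hfill$\Box$

\section{Auxiliary lemmas}\label{s:aux}

The distance $\He$ does not increase under a Markov kernel. Its square is jointly convex and subadditive over products, and $d_{TV}\le\He\le\sqrt{2d_{TV}}$. Suppose that $S$ is a uniform sign and that $O$ has density $p$ or $p'$ according to $S$. Then $\|\E[S|O]\|_2^2=\frac12\int(p-p')^2/(p+p')$, so that
\begin{equation}\label{e:lecam}
\tfrac12\He^2(p,p')\le\|\E[S|O]\|_2^2\le\He^2(p,p').
\end{equation}

The first lemma adapts the erasure comparison of \cite{PW} to an input with two components, which are transmitted with different strengths.

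\begin{lemma}\label{l:era}
Let $\{q_{\pi,v}\}$ be a dominated family of laws with $\He(q_{\pi,v},q_{\pi,v'})\le2\eta$ for all $\pi,v,v'$, where $16\eta^2\le1/2$. Let $\mathsf p=1$, or let $\mathsf p=1/2$ if the whole family has Hellinger diameter at most $1/8$. Let $(S,V,\pi,v)$ be random, with $S\in L^2$. Given these variables, let $O$ have law $q_{\pi,v}$, and let $O'$ report $(\pi,v)$, or $\pi$ alone, or nothing, with probabilities $16\eta^2$, $\mathsf p-16\eta^2$ and $1-\mathsf p$. Then
\[
\|\E[S|O,V]\|_2\le\|\E[S|O',V]\|_2 .
\]
\end{lemma}

\begin{proof}
By conditioning we may assume that $V$ is constant. Consider first any input $U$ with output densities $q_U$ of Hellinger diameter at most $\mathsf h$, and any centered function $T$ of $U$. Let $(U',T')$ be an independent copy. Since $\E[Tq_U]=\frac12\E[(T-T')(q_U-q_{U'})]$, the Cauchy--Schwarz inequality gives, pointwise,
\[
(\E[Tq_U])^2\le\E\big[(T-T')^2(\sqrt{q_U}-\sqrt{q_{U'}})^2\big]\,\E q_U .
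\]
Dividing by $\E q_U$ and integrating, we get
\begin{equation}\label{e:sdpi}
\|\E[T|O]\|_2^2\le2\mathsf h^2\|T\|_2^2 .
\end{equation}

Now write $\E[S|\pi,v]=\E S+S_1+S_2$, with $S_1=\E[S|\pi]-\E S$. Then
\[
\|\E[S|O']\|_2^2=(\E S)^2+\mathsf p\|S_1\|_2^2+16\eta^2\|S_2\|_2^2 .
\]
Applied conditionally on $\pi$, (\ref{e:sdpi}) gives $\|\E[S_2|O,\pi]\|_2^2\le8\eta^2\|S_2\|_2^2$. If $\mathsf p=1$, conclude from
\[
\|\E[S|O]\|_2^2\le\|\E[S|O,\pi]\|_2^2=(\E S)^2+\|S_1\|_2^2+\|\E[S_2|O,\pi]\|_2^2 .
\]
If $\mathsf p=1/2$, (\ref{e:sdpi}) also gives $\|\E[S_1|O]\|_2^2\le\|S_1\|_2^2/32$. Hence $\Var\E[S|O]\le\|S_1\|_2^2/16+16\eta^2\|S_2\|_2^2$, which suffices.
\end{proof}

The second lemma shows that a small Gaussian shift becomes a second order effect when the overall sign is hidden.

\begin{lemma}\label{l:sign}
Let $u$ be a centered Gaussian vector with Cameron--Martin norm $|\cdot|$, and let $\varsigma$ be an independent uniform sign. Then $\He(\mathcal L(u+m_0),\mathcal L(u+m_1))\le|m_1-m_0|/2$. If $|m_0|,|m_1|\le1$, then
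\[
\He\big(\mathcal L(\varsigma(u+m_0)),\mathcal L(\varsigma(u+m_1))\big)\le C|m_1-m_0|\max(|m_0|,|m_1|),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume that $u$ is standard. Along the segment from $m_0$ to $m_1$, the Hellinger distance is at most half the integral of the $L^2$ norm of the score. Put $m'=m_1-m_0$. For $u+m$ this norm is $|m'|$. The density of $\varsigma(u+m)$ with respect to the law of $u$ is $e^{-|m|^2/2}\cosh\langle m,x\rangle$, so its score is $\langle m',x\rangle\tanh\langle m,x\rangle-\langle m',m\rangle$. Since $|\tanh y|\le|y|$, the $L^2$ norm of this score is at most $C|m'||m|$ when $|m|\le1$.
\end{proof}

\end{document}
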